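\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\bq}{\mathbf q}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lin}{{\rm lin}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Optimal localization for periodic waves]{Optimal localization of perturbations\\ around multi-dimensional periodic waves\\ of reaction-diffusion-advection systems}
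\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how localized a perturbation must be for a diffusively spectrally stable two-dimensional periodic wave to be nonlinearly stable. The theorem of Melinand and Rodrigues requires square-integrable perturbations. We prove that small perturbations in $L^p\cap L^\infty$ are allowed for all $p\le6$. This exponent is optimal: every wave of dispersive type is orbitally unstable for $p>6$. For the other waves every finite $p$ is allowed, while $p=\infty$ can fail. When the first-order modulation system is scalar, no localization is needed, in any dimension, and the initial phase may be taken in $BMO$. This covers planar wave trains under bounded perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how much spatial localization is needed to pass from spectral to nonlinear stability for periodic waves of
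\begin{equation}\label{rd}
\partial_tW=D\Delta W+\sum_{j=1}^d\partial_jG_j(W)+f(W),\qquad x\in\R^d,\quad W(t,x)\in\R^n .
\end{equation}
Here $D$ is a symmetric positive definite matrix and $G_j$, $f$ are smooth. Solutions are understood as bounded mild solutions. They are unique, and smooth for positive times.

A uniform drift can be absorbed in the fluxes $G_j$. A periodic traveling wave is therefore a non-constant stationary solution $U$, periodic with respect to a lattice $\Gamma$ of $\R^d$. After a rotation, $\partial_1U,\dots,\partial_mU$ are linearly independent and $\partial_jU=0$ for $j>m$. Phases take their values in $\R^m\times\{0\}\subset\R^d$. Genuinely two-dimensional waves have $d=m=2$, and planar wave trains have $m=1$.

The stability theory for $d=m=2$, $D=I$, is due to Melinand and Rodrigues \cite{MR}. Rodrigues and Wheeler \cite{RW} extended it to systems with conservation laws. Both works draw time decay from the localization of the data. On the line, de Rijk \cite{dR} showed, after the Ginzburg--Landau case \cite{HdRS}, that localization is unnecessary. One would like the same to hold for every spectrally stable periodic wave. We show that it does not, and we find the optimal substitute.

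\subsection{Stability}

Let $L$ be the linearization of \eqref{rd} at $U$. For $\xi$ in the Brillouin zone of $\Gamma$, let $L_\xi=e^{-i\xi\cdot x}Le^{i\xi\cdot x}$ act on $L^2(\R^d/\Gamma)$. Throughout we assume diffusive spectral stability in the sense of \cite{MR}.
\begin{enumerate}
\item[\textbf{(D1)}] There are $C,\theta>0$ such that $\|e^{tL_\xi}\|\le Ce^{-\theta t|\xi|^2}$ for all such $\xi$ and all $t\ge0$.
\item[\textbf{(D2)}] The only spectrum of $L_0$ on $i\R$ is $0$, and its generalized eigenspace is spanned by $\partial_1U,\dots,\partial_mU$.
\end{enumerate}
For small $\xi$, the critical part of $L_\xi$ is represented by an $m\times m$ matrix
\[
\Lambda(\xi)=i\sA(\xi)+\sB(\xi),\qquad \sB(\xi)=O(|\xi|^2),
\]
with $\sA$ real and linear in $\xi$; see Appendix~\ref{s:spec}. The matrix $\sA$ is the symbol of the linearized first-order modulation system. As in \cite{MR}, when $d=m=2$ exactly one of the following holds.
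\begin{enumerate}
\item[\textbf{(Ca)}] \emph{Dispersive case.} $\sA(\xi)$ has distinct real eigenvalues for every $\xi\ne0$.
\item[\textbf{(Cb)}] \emph{Scalar-like case.} The matrices $\sA(\xi)$ are simultaneously diagonalizable over $\R$.
\end{enumerate}
For any $d$ and $m$ we also single out the following.
\begin{enumerate}
\item[\textbf{(Cb0)}] \emph{Scalar case.} $\sA(\xi)=(\ell\cdot\xi)I$ for some $\ell\in\R^d$.
\end{enumerate}

We consider initial data $W_0$ given by $W_0(\cdot-\phi_0)=U+V_0$, with $V_0$ bounded and $\phi_0$ Lipschitz. In the spirit of the space-modulated stability of \cite{JNRZ}, we set
\[
\cD(W,\phi)=\|W(\cdot-\phi)-U\|_{L^\infty}+\|\nabla\phi\|_{L^\infty}.
\]

\begin{theorem}[Stability]\label{th:main}
Let $d=m=2$ and assume (D1)--(D2). Let $2\le p\le6$ in Case (Ca), and $2\le p<\infty$ in Case (Cb). There exist $\varepsilon_0,C>0$ such that, if
\[
E:=\|V_0\|_{L^p\cap L^\infty}+\|\nabla\phi_0\|_{L^{2,\infty}\cap L^\infty}\le\varepsilon_0,
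\]
then the solution is global and there is a phase $\phi$, with $\phi(0)=\phi_0$, such that
\begin{equation}\label{decay}
\cD(W(t),\phi(t))\le \frac{CE}{\sqrt{1+t}},\qquad t\ge0 .
\end{equation}
If $\phi_0=0$, then also
\begin{equation}\label{lyap}
\|W(t)-U\|_{L^\infty}\le CE,\qquad t\ge0 .
\end{equation}
In Case (Ca) there is $q_0>2$ such that the same conclusions hold as soon as $E$ is finite and $\|V_0\|_{L^6\cap L^\infty}+\|\nabla\phi_0\|_{L^{q_0}\cap L^\infty}\le\varepsilon_0$.
\end{theorem}

For comparison, \cite[Theorem~1.1]{MR} requires $V_0$ to be small in $H^2\cap W^{2,4}$, and $\phi_0$ to be sublinear with $\Delta\phi_0$ small in $L^1\cap W^{1,4}$. These norms control $E$ with $p=2$. The last assertion of Theorem~\ref{th:main} allows phase sources and sinks of \emph{arbitrary strength}. Indeed it applies to $\phi_0=\phi_*(\cdot/R)$ whenever $\nabla\phi_*\in L^{2,\infty}\cap L^\infty$ and $R$ is large. For its more localized data, \cite{MR} also provides decay in Sobolev norms, faster rates in Case (Ca), and the asymptotic dynamics. We do not revisit these points.

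\begin{theorem}[Scalar case, no localization]\label{th:scalar}
Let $1\le m\le d$ and assume (D1)--(D2) and (Cb0). Then the conclusions \eqref{decay}--\eqref{lyap} of Theorem~\ref{th:main} hold under the sole condition
\[
E:=\|V_0\|_{L^\infty}+\|\nabla\phi_0\|_{L^\infty}+\|\phi_0\|_{BMO}\le\varepsilon_0 .
\]
\end{theorem}

If the $G_j$ vanish and $U$ is even, then $\sA=0$ by parity. So Theorem~\ref{th:scalar} applies to spectrally stable even Turing patterns, such as squares and hexagons.

Condition (Cb0) is automatic when $m=1$. Given (D2), condition (D1) then reduces to the usual bound $\Re\,\sigma(L_\xi)\le-\theta|\xi|^2$. Planar wave trains are therefore stable under bounded perturbations in every dimension. This was conjectured in \cite[\S6.5]{dR}. The closest earlier results concern perturbations that decay away from a line \cite{dRS}, and planar fronts \cite{dRvW}. For $d=1$, Alexopoulos and de Rijk \cite{AdR} treat large bounded phases and raise, in their \S7.3, the question of phases in $BMO$. Theorem~\ref{th:scalar} answers it for small $BMO$ norm.

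\subsection{Instability}

Neither range of exponents in Theorem~\ref{th:main} can be enlarged.

\begin{theorem}[Optimality]\label{th:sharp}
Let $d=m=2$.
\begin{enumerate}
\item Let $U$ be any wave satisfying (D1)--(D2) and (Ca). There are $\delta_0>0$ and global solutions $W_T$, indexed by large $T$, such that $\|W_T(0)-U\|_{L^p}\to0$ as $T\to\infty$ for every $p\in(6,\infty]$, whereas
\[
\inf_{a\in\R^2}\|W_T(T)-U(\cdot+a)\|_{L^\infty}\ge\delta_0,\qquad
\inf_\phi\cD(W_T(T),\phi)\ge\frac{\delta_0}{\sqrt T}.
\]
\item Waves as in (1) exist, with $n=4$, $D=I$ and $G_j=0$.
\item There are a wave satisfying (D1)--(D2) and (Cb), with $n=4$ and $D=I$, and a bounded smooth function $V_*$, with the following property. For every small $\varepsilon>0$, the solution starting from $U+\varepsilon V_*$ satisfies
\[
\sup_{t\ge0}\ \inf_{a\in\R^2}\|W(t)-U(\cdot+a)\|_{L^\infty}\ge\tfrac14 .
\]
\end{enumerate}
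\end{theorem}

Thus, for two-dimensional waves, \emph{(D1)--(D2) imply stability in $L^\infty$ under small perturbations in $L^p\cap L^\infty$ if and only if $p\le6$.} The same threshold governs the modulated estimate \eqref{decay}.

\subsection{Perspectives, outline and notation}

\noindent\emph{Perspectives.} Theorem~\ref{th:sharp} does not exclude that $\inf_\phi\cD(W(t),\phi)$ stays small, with slower decay, for $p>6$ in Case (Ca) or for $p=\infty$ in Case (Cb). We do not settle this weaker property.

\smallskip
\noindent\emph{Outline.} Section~\ref{s:stab} proves Theorems~\ref{th:main} and~\ref{th:scalar}. Phases are introduced as in \cite{JNRZ,MR}. A pointwise bound then reduces nonlinear stability to one estimate on a constant-coefficient multiplier, in a norm that we may choose freely. No structure of the nonlinearity is used. In particular we avoid the Cole--Hopf transform of \cite{dR,dRvW}, which is in general unavailable with several phases.

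In Case (Cb0) we use the Carleson norms of Koch and Tataru \cite{KT}, and in Case (Cb) the norms of Kato \cite{Ka}. In Case (Ca), the linear threshold $6$ is visible in the known kernel bounds for viscous waves \cite{HZ,Sh}. To reach it at the nonlinear level we use local smoothing for the wave equation \cite{BD,GWZ}. Rozendaal and Schippa \cite{RS} applied that tool to nonlinear wave equations with slowly decaying data.

Section~\ref{s:instab} proves Theorem~\ref{th:sharp}. Two appendices contain the spectral background and the initial layer.

\smallskip
\noindent\emph{Notation.} We write $\jb x=1+|x|$, and $\|\cdot\|_q$ for Lebesgue norms. For functions of $(t,x)$, $\|\cdot\|_\infty$ is taken over $\R_+\times\R^d$. We denote by $[F](t,x)$ the parabolic H\"older norm $C^{1/4,1/2}$ of $F$ on $\{(s,y): s\ge0,\ |s-t|<1,\ |y-x|<1\}$. With $\kappa=d+3$ we set
\[
\cM_0g(x)=\int_{\R^d}\jb{x-y}^{-\kappa}g(y)\,dy,\qquad
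\cM g(t,\cdot)=\int_0^\infty\jb{t-s}^{-\kappa}\cM_0g(s,\cdot)\,ds .
\]
Covering a cylinder by smaller ones shows that $[F]\lesssim\cM[F]$.

\section{Stability}\label{s:stab}

\subsection{Linear estimates}

Call an operator \emph{almost local} if its kernel, and the $x$-derivatives of its kernel, are $O(\jb{x-y}^{-j})$ for every $j$. Appendix~\ref{s:spec} provides low-frequency cut-offs $\chi,\chi_1$, with $\chi_1=1$ near the support of $\chi$, and two real almost local operators. The operator $\cP$ extracts a phase from a perturbation, and $\cQ$ builds a perturbation from a phase. The Fourier transform of $\cP w$ is supported in the support of $\chi$, and for constant $a\in\R^m$,
\begin{equation}\label{PQ}
\cP L=\Lambda(-i\nabla)\cP,\qquad \cP\cQ=\chi(-i\nabla),\qquad \cQ a=a\cdot\nabla U,\qquad \cP(a\cdot\nabla U)=a .
\end{equation}
Moreover $\cQ\cP$ commutes with $L$. For every $j$ there is $c>0$ such that $S(t)=e^{tL}(1-\cQ\cP)$ satisfies
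\begin{equation}\label{Se}
\|S(t)w\|_{L^2(B(x,1))}\lesssim e^{-ct}\int\jb{x-y}^{-j}\|w\|_{L^2(B(y,1))}\,dy .
\end{equation}
Finally, on the support of $\chi_1$,
\begin{equation}\label{diff}
|e^{t\Lambda(\xi)}|\lesssim e^{-\theta t|\xi|^2},\qquad t\ge0 .
\end{equation}
We set
\[
\Sigma(t)=(\chi_1e^{t\Lambda})(-i\nabla),\qquad \cI g(t)=\int_0^t\Sigma(t-s)g(s)\,ds .
\]

For now let the data be regular, in the sense that
\[
\mu_0(x)=\|V_0\|_{C^3(B(x,1))}+\|\nabla\phi_0\|_{C^2(B(x,1))}
\]
is bounded. Put $w_0=V_0+\phi_0\cdot\nabla U$, $\psi_0=\cP w_0$ and $h=\psi_0-\phi_0$. Given $F$ with $[F]$ bounded, let $w$ be the solution, with at most linear growth in $x$, of $(\partial_t-L)w=F$, $w(0)=w_0$. Define
\begin{equation}\label{split}
\psi=\cP w=\Sigma(\cdot)\psi_0+\cI\cP F,\qquad \phi=\psi-e^{-t}h,\qquad V=w-\phi\cdot\nabla U,
\end{equation}
so that $(V,\phi)(0)=(V_0,\phi_0)$. Write
\[
Z=(V,\nabla V,\nabla^2V,\partial_t\phi,\nabla\phi,\nabla^2\phi).
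\]

\begin{lemma}\label{l:slave}
One has $\|h\|_{C^3(B(x,1))}\lesssim\cM_0\mu_0(x)$ and
\[
[Z]\lesssim H:=\cM\big(|\nabla\psi|+[F]+\mu_0\mathbf 1_{t\le1}\big).
\]
\end{lemma}

\begin{proof}
We have $H(s,y)\le\jb{t-s}^\kappa\jb{x-y}^\kappa H(t,x)$. Hence almost local operators preserve the bound $|\cdot|\lesssim H(t,\cdot)$. Also, $|\nabla u|\lesssim H(t,\cdot)$ implies
\begin{equation}\label{osc}
|u(y)-u(x)|\lesssim\jb{x-y}^{\kappa+1}H(t,x).
\end{equation}
The same facts hold with $\cM_0\mu_0$ in place of $H$, and $\mu_0\lesssim\cM_0\mu_0$.

Fix $x$ and let $w_0^x=V_0+(\phi_0-\phi_0(x))\cdot\nabla U$. Then $|w_0^x(y)|\lesssim\jb{x-y}^{\kappa+1}\cM_0\mu_0(x)$. By \eqref{PQ}, $h=\cP w_0^x-(\phi_0-\phi_0(x))$, which gives the bound on $h$.

The multiplier $\Sigma(\tau)$ is defined for all real $\tau$, and is uniformly almost local for $|\tau|\le1$. Averaging
\[
\nabla\psi(t)=\Sigma(t-s)\nabla\psi(s)+\int_s^t\nabla\Sigma(t-\tau)\cP F(\tau)\,d\tau
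\]
over $s\in[t,t+1]$ gives $|\nabla^k\psi|\lesssim H$ for all $k\ge1$. Next, $\partial_t\psi=(\chi_1\Lambda)(-i\nabla)\psi+\cP F$. The first operator annihilates constants, so \eqref{osc} gives $|\nabla^k\partial_t\psi|\lesssim H$ for all $k\ge0$. Thus $\nabla\psi$, $\nabla^2\psi$ and $(\chi_1\Lambda)(-i\nabla)\psi$ have Lipschitz norm $\lesssim H$ on unit cylinders. Since $[\cP F]\lesssim\cM[F]$, we obtain $[(\partial_t\phi,\nabla\phi,\nabla^2\phi)]\lesssim H$.

Now write
\[
V=(w-\cQ\psi)+(\cQ\psi-\psi\cdot\nabla U)+e^{-t}h\cdot\nabla U .
\]
By \eqref{PQ}, the first term equals $S(t)w_0^x+\int_0^tS(t-s)F(s)\,ds$. The value of the second at $x$ is that of $\cQ(\psi-\psi(t,x))$. So \eqref{Se} and \eqref{osc} give $\|V(t)\|_{L^2(B(x,1))}\lesssim H(t,x)$.

Finally, $(\partial_t-L)V=F-(\partial_t-L)(\phi\cdot\nabla U)$. As $L\partial_jU=0$, the last term involves only $\partial_t\phi$, $\nabla\phi$ and $\nabla^2\phi$. Hence $[(\partial_t-L)V]\lesssim H$. The local Schauder estimate \cite{LSU} bounds $[(V,\nabla V,\nabla^2V)]$ by the $L^2$ norm of $V$ and the H\"older norm of $(\partial_t-L)V$ on a larger cylinder, plus the local $C^3$ norm of $V_0$ if that cylinder meets $t=0$. All three are $\lesssim H$.
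\end{proof}

\subsection{Introducing phases}

Set $W(t,x-\phi(t,x))=U(x)+V(t,x)$, with $\|\nabla\phi\|_\infty<1$. By the chain rule, \eqref{rd} becomes $\partial_tV=\mathcal F(x,Z)$. Here $\mathcal F$ is smooth for small $Z$, periodic in $x$, and zero at $Z=0$. To first order in $(V,\phi)$ one has $W=U+V+\phi\cdot\nabla U$. Therefore, as in \cite[\S2.2]{MR}, equation \eqref{rd} is equivalent to
\begin{equation}\label{veq}
(\partial_t-L)(V+\phi\cdot\nabla U)=\cN(x,Z),
\end{equation}
where $\cN$ vanishes to second order at $Z=0$. H\"older spaces are algebras. So, when $[Z]$ and $[Z']$ are small,
\begin{equation}\label{quad}
[\cN(\cdot,Z)-\cN(\cdot,Z')]\lesssim([Z]+[Z'])\,[Z-Z'] .
\end{equation}

\begin{definition}\label{d:adm}
Let $\|\cdot\|_Y$ be a norm on functions on $\R_+\times\R^d$ that is monotone in the modulus and has the Fatou property. Put $\|z\|_X=\||z|^2\|_Y^{1/2}$. We call $Y$ \emph{admissible} if:
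\begin{enumerate}
\item[(i)] $\|\jb t^{1/2}g\|_\infty\lesssim\|g\|_Y$, and translation by $(\tau,y)$, after extension by zero to $t<0$, has norm $\lesssim\jb\tau^d$ on $Y$;
\item[(ii)] $\|\nabla\cI g\|_X+\|\jb t^{1/2}\nabla\cI g\|_\infty+\|\cI g\|_\infty\lesssim\|g\|_Y$.
\end{enumerate}
\end{definition}

Optimizing $2|z_1z_2|\le\lambda|z_1|^2+\lambda^{-1}|z_2|^2$ in $\lambda$ gives $\|z_1z_2\|_Y\le\|z_1\|_X\|z_2\|_X$. In particular $X$ is a norm. By (i), $\|z\|_\infty\lesssim\|z\|_X\lesssim\|z\|_Y$, and $\cM$ is bounded on $X$ and on $Y$. Condition (i) is immediate for each of the three norms used below. We denote by the superscript $\lin$ the objects \eqref{split} with $F=0$.

\begin{proposition}\label{p:transfer}
Let $Y$ be admissible. If $\epsilon:=\|\nabla\Sigma(\cdot)\psi_0\|_X+\|\mu_0\mathbf 1_{t\le1}\|_X$ is small enough, then \eqref{veq} has a global solution with data $(V_0,\phi_0)$, such that $\|Z\|_\infty\lesssim\epsilon$ and
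\begin{align}
\|\jb t^{1/2}(Z-Z^\lin)\|_\infty+\|\phi-\phi^\lin\|_\infty&\lesssim\epsilon^2,\label{second}\\
\|\jb t^{1/2}Z\|_\infty&\lesssim\epsilon+\|\jb t^{1/2}\nabla\Sigma(\cdot)\psi_0\|_\infty .\label{first}
\end{align}
\end{proposition}

\begin{proof}
We work in the Banach space of functions $F$ with $\|[F]\|_Y<\infty$. Formulas \eqref{split} define an affine map $F\mapsto Z$. Lemma~\ref{l:slave}, the bound $|\cP F|\lesssim\cM[F]$ and (ii) give
\[
\|[Z]\|_X\lesssim\epsilon+\|[F]\|_Y,\qquad \|[Z-Z']\|_X\lesssim\|[F-F']\|_Y .
\]
By \eqref{quad}, the map $F\mapsto\cN(\cdot,Z)$ is a contraction of a ball of radius $C\epsilon^2$. Its fixed point solves \eqref{veq}.

Since $\phi-\phi^\lin=\cI\cP F$, estimate \eqref{second} follows from (i), (ii) and Lemma~\ref{l:slave} with zero data. Applying that lemma to $Z^\lin$ then gives \eqref{first}.
\end{proof}

We now reduce Theorems~\ref{th:main} and~\ref{th:scalar} to linear bounds. The spaces $L^p\cap L^\infty$ increase with $p$, so we take $p=6$ in Case (Ca) and $p>2$ in Case (Cb). In Theorem~\ref{th:scalar} we set $p=\infty$.

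Lemma~\ref{l:layer} handles $0\le t\le1$. It produces regular data at time $1$, whose phase is a mollification of the original one. We restart from these data and keep the same notation. By Lemmas~\ref{l:layer} and~\ref{l:slave}, the $L^p\cap L^\infty$ norms of $\mu_0$ and $h$ are bounded by those of the original $V_0$ and $\nabla\phi_0$, hence by $CE$. For our three norms, $\|\mu_0\mathbf 1_{t\le1}\|_X\lesssim\|\mu_0\|_{L^p\cap L^\infty}$. It is therefore enough to check (ii) and
\begin{equation}\label{goal}
\|\nabla\Sigma(\cdot)\psi_0\|_X+\|\jb t^{1/2}\nabla\Sigma(\cdot)\psi_0\|_\infty+\|\Sigma(\cdot)h\|_\infty\lesssim E,\qquad \psi_0=\phi_0+h .
\end{equation}
Indeed, \eqref{first} then gives \eqref{decay}. If $\phi_0=0$, then $\phi^\lin=\Sigma(t)h-e^{-t}h$. So \eqref{second} gives $\|\phi\|_\infty\lesssim E$, and \eqref{lyap} follows.

To differentiate matrix exponentials in $\xi$ we use repeatedly
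\begin{equation}\label{dexp}
\partial e^{tM}=\int_0^te^{(t-s)M}(\partial M)e^{sM}\,ds .
\end{equation}

\subsection{Scalar case: proof of Theorem~\ref{th:scalar}}\label{ss:b0}

We read all functions in the moving frame, that is, we replace $g(t,x)$ by $g(t,x-t\ell)$. Then $\Sigma(t)$ becomes convolution with the kernel $\sK_t$ of $\chi_1e^{t\sB}$. From \eqref{diff}, \eqref{dexp} and $|\partial^\beta\sB|\lesssim|\xi|^{(2-|\beta|)_+}$ we get
\[
|\partial_\xi^\beta(\chi_1e^{t\sB})|\lesssim\jb t^{|\beta|/2}e^{-\theta t|\xi|^2/2}.
\]
Integration by parts gives
\begin{equation}\label{kernel}
|\nabla^k\sK_t(x)|\lesssim\jb t^{-\frac{d+k}2}\big\langle x/\jb t^{1/2}\big\rangle^{-d-1},\qquad k=0,1 .
\end{equation}
We choose
\[
\|g\|_Y=\|\jb tg\|_\infty+\sup_{x_0\in\R^d,\ R\ge1}R^{-d}\int_0^{R^2}\!\!\int_{B(x_0,R)}|g| .
\]

Let $\|g\|_Y\le1$. We claim that
\begin{equation}\label{supb0}
|\nabla^k\cI g(t,x)|\lesssim\jb t^{-k/2},\qquad k=0,1 .
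\end{equation}
This is clear for $t\le2$, so let $t\ge2$. For $s\ge t/2$, use $|g|\lesssim1/t$ and $\|\nabla^k\sK_{t-s}\|_1\lesssim\jb{t-s}^{-k/2}$. For $s\le t/2$, cover $\R^d$ by balls of radius $\sqrt t$. Over each of them $|g|$ has space-time integral at most $t^{d/2}$, and we sum using \eqref{kernel}.

It remains to bound the square integral of $\nabla\cI g$ on $\mathcal C=[0,R^2]\times B(x_0,R)$ by $CR^d$. Let $g_1$ be the restriction of $g$ to $[0,R^2]\times B(x_0,2R)$. Since $|\nabla\sK_t(x)|\lesssim|x|^{-d-1}$, on $\mathcal C$ we have
\[
|\nabla\cI(g-g_1)|\lesssim\sum_{j\ge1}(2^jR)^{-d-1}(2^jR)^d\lesssim R^{-1},
\]
which is enough. For $u=\cI g_1$ a direct energy estimate is not available, since $\sB$ need not have a constant symmetrizer. We compare $u$ with the solution $v$ of $(\partial_t-\Delta)v=\chi_1(-i\nabla)g_1$, $v(0)=0$. Estimate \eqref{supb0} applies to $v$ as well. The energy identity for the heat equation then gives
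\[
\|\nabla v\|_{L^2_{t,x}}^2\le\|v\|_\infty\|\chi_1(-i\nabla)g_1\|_{L^1_{t,x}}\lesssim R^d .
\]
On the other hand,
\[
\hat u(t)=\hat v(t)+\int_0^te^{(t-s)\sB}(\sB+|\xi|^2)\hat v(s)\,ds .
\]
By \eqref{diff} and Young's inequality in time, $\|\hat u(\cdot,\xi)\|_{L^2_t}\lesssim\|\hat v(\cdot,\xi)\|_{L^2_t}$ uniformly in $\xi$. Hence $\|\nabla u\|^2_{L^2_{t,x}}\lesssim R^d$, and (ii) holds.

We turn to \eqref{goal}. We have $\|\psi_0\|_{BMO}\lesssim E$. Subtract from $\psi_0$ its mean on $B(x_0,2R)$, and let $f_1$, $f_2$ be the parts of the result inside and outside this ball. The standard properties of $BMO$ give
\[
\|f_1\|_2^2\lesssim E^2R^d,\qquad \int|y-x_0|^{-d-1}|f_2(y)|\,dy\lesssim E/R .
\]
Thus $|\nabla\sK_t*f_2|\lesssim E/R$ on $B(x_0,R)$. By Plancherel's theorem and \eqref{diff}, $\int_0^\infty\|\nabla\sK_t*f_1\|_2^2\,dt\lesssim E^2R^d$. With $R=\jb t^{1/2}$, \eqref{kernel} also gives $|\nabla\sK_t*f_1|\lesssim R^{-d-1}\|f_1\|_1\lesssim E/R$. Together with $\|\sK_t\|_1\lesssim1$, this proves \eqref{goal}. \qed

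\subsection{Scalar-like case: proof of Theorem~\ref{th:main} in Case (Cb)}

Bounds of heat type in this case are obtained in \cite[\S3.4]{MR}. We give a short proof of those we need.

\begin{lemma}\label{l:b}
In Case (Cb), for $1<q<\infty$, $q\le r\le\infty$ and $k=0,1$,
\[
\|\nabla^k\Sigma(t)\|_{L^q\to L^r}\lesssim\jb t^{-\frac k2-\frac1q+\frac1r}.
\]
\end{lemma}

\begin{proof}
Use a constant conjugation, a linear change of $x$ and a moving frame. Then either $\sA=0$, or $\sA(\xi)=\xi_1J$ with $J=\diag(1,-1)$. Estimate \eqref{diff} persists with another $\theta$. It suffices to show that $\chi_1e^{\theta(1+t)|\xi|^2/2}e^{t\Lambda}$ is a multiplier on $L^q$, uniformly in $t$, since the remaining factor is $e^{\theta(1+t)\Delta/2}$.

Let $\cS$ be the algebra of functions $a$ such that every $(\xi_1\partial_1)^i(\xi_2\partial_2)^ja$ is bounded off the axes. By the Marcinkiewicz theorem \cite[Chapter IV]{Ste}, its elements are multipliers on $L^q$. Suppose that $|\xi|^{-2}M\in\cS$ and $|e^{tM}|\lesssim e^{-\theta t|\xi|^2}$ on some open set. By \eqref{dexp}, each $\xi_j\partial_j$ applied to $e^{tM}$ costs a factor $\jb{t|\xi|^2}$. So on that set
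\begin{equation}\label{marc}
e^{\theta t|\xi|^2/2}e^{tM}\in\cS\quad\text{uniformly in }t .
\end{equation}
Since $\tilde\sB=|\xi|^{-2}\sB$ belongs to $\cS$, this settles the case $\sA=0$.

Otherwise let $\zeta=|\xi|^2/\xi_1$, so that $\xi_j\partial_j\zeta\in\zeta\cS$. Split the symbol with a smooth function of $\zeta$, equal to $1$ for $|\zeta|\le c$ and to $0$ for $|\zeta|\ge2c$, with $c$ small. This cut-off belongs to $\cS$.

Where $|\zeta|>c$, we have $|\xi|^{-2}\Lambda=i\zeta^{-1}J+\tilde\sB\in\cS$. There \eqref{marc} applies with $M=\Lambda$.

Where $|\zeta|<2c$, we have $\Lambda=\xi_1(iJ+\zeta\tilde\sB)$, and $iJ+\zeta\tilde\sB$ is close to a matrix with simple eigenvalues. Hence
\[
e^{t\Lambda}=\sum_\pm e^{\pm it\xi_1}e^{tb_\pm}\pi_\pm ,
\]
where $\pi_\pm$ and $|\xi|^{-2}b_\pm$ are smooth functions of $(\zeta,\tilde\sB)$, and so belong to $\cS$. By \eqref{diff}, $\Re b_\pm\le-\theta|\xi|^2$. The factors $e^{\pm it\xi_1}$ are translations, and \eqref{marc} applies with $M=b_\pm$.
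\end{proof}

We choose
\[
\|g\|_Y=\sup_{t\ge0}\big(\jb t\|g(t)\|_\infty+\jb t^{1-\frac2p}\|g(t)\|_{p/2}\big).
\]
Let $\|g\|_Y\le1$. Then $\|g(t)\|_p\le\jb t^{-1+1/p}$. Since $2<p<\infty$, Lemma~\ref{l:b} gives
\begin{align*}
\|\nabla\cI g(t)\|_p&\lesssim\int_0^t\jb{t-s}^{-\frac12-\frac1p}\jb s^{-1+\frac2p}ds\lesssim\jb t^{-\frac12+\frac1p},\\
\|\nabla\cI g(t)\|_\infty&\lesssim\int_0^{t/2}\jb t^{-\frac12-\frac2p}\jb s^{-1+\frac2p}ds+\int_{t/2}^t\jb{t-s}^{-\frac12-\frac1p}\jb t^{-1+\frac1p}ds\lesssim\jb t^{-\frac12},\\
\|\cI g(t)\|_\infty&\lesssim\int_0^t\jb{t-s}^{-\frac2p}\jb s^{-1+\frac2p}ds\lesssim1 .
\end{align*}
This is (ii). By real interpolation, $\|\Sigma(t)\nabla\phi_0\|_r\lesssim\jb t^{-1/2+1/r}\|\nabla\phi_0\|_{L^{2,\infty}}$ for $r\in\{p,\infty\}$. Lemma~\ref{l:b} with $q=p$ handles $h$. Hence \eqref{goal} holds. \qed

\subsection{Dispersive case: proof of Theorem~\ref{th:main} in Case (Ca)}\label{ss:a}

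Let $P_N$, for $N$ dyadic, be the Littlewood--Paley projections. We use three known facts on the wave group in $\R^2$.
\begin{enumerate}
\item[(W1)] By stationary phase, the kernel of $e^{\pm it|\nabla|}P_N$ is $O\big(N^2\jb{Nt}^{-1/2}\jb{N(|x|-t)}^{-3}\big)$ for $t\ge0$.
\item[(W2)] Strichartz estimate \cite{Str}: $\|e^{\pm it|\nabla|}P_Nu\|_{L^6(\R\times\R^2)}\lesssim N^{1/2}\|u\|_2$.
\item[(W3)] Local smoothing (\cite{BD}; also \cite[Theorem~1.2]{GWZ}): for every $\eta>0$,
\[
\|e^{\pm it|\nabla|}P_Nu\|_{L^6([1,2]\times\R^2)}\lesssim\jb N^{1/6+\eta}\|u\|_6 .
\]
\end{enumerate}
Put $I_1=[0,2]$, and $I_T=[T,2T]$ for $T=2,4,8,\dots$. We abbreviate $L^q(I\times\R^2)$ to $L^q(I)$.

\begin{lemma}\label{l:a}
In Case (Ca), for $k=0,1$ and $\eta>0$,
\begin{align}
\|\nabla^k\Sigma(t)u\|_\infty&\lesssim\jb t^{\frac14-\frac k2-\frac3{2q}}\|u\|_q,&&1\le q\le\infty,\quad(k,q)\ne(0,\infty),\label{a1}\\
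\|\nabla^k\Sigma(\cdot)u\|_{L^6(I_T)}&\lesssim T^{\frac12-\frac k2-\frac3{2q}+\eta}\|u\|_q,&&2\le q\le6,\quad(k,q)\ne(0,6).\label{a2}
\end{align}
\end{lemma}

\begin{proof}
The discriminant of $\sA(\xi)$ is a positive definite quadratic form. After a linear change of $x$, and in a moving frame, the eigenvalues of $\sA(\xi)$ are thus $\pm|\xi|$. The matrix $\Lambda(\xi)/|\xi|$ is smooth in polar coordinates up to $|\xi|=0$, where its eigenvalues are $\pm i$. Therefore, as in \cite[\S3.5]{MR},
\begin{equation}\label{diag}
e^{t\Lambda}=\sum_\pm e^{\pm it|\xi|}e^{tb_\pm}\pi_\pm,\qquad
|\partial^\beta b_\pm|\lesssim|\xi|^{2-|\beta|},\qquad|\partial^\beta\pi_\pm|\lesssim|\xi|^{-|\beta|}.
\end{equation}
By \eqref{diff}, $\Re b_\pm\le-c|\xi|^2$. So the symbol $\chi_1e^{tb_\pm}\pi_\pm$, smoothly cut off to $|\xi|\sim N$, has a kernel of $L^1$ norm $\lesssim e^{-c'N^2t}$. Only frequencies $N\lesssim1$ occur.

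By (W1), $e^{\pm it|\nabla|}P_N$ maps $L^q$ to $L^\infty$ with norm $\lesssim N^{2/q}\jb{Nt}^{1/2-1/q}$. Summing $N^{k+2/q}\jb{Nt}^{1/2-1/q}e^{-c'N^2t}$ over $N$ gives \eqref{a1}.

Next, for $2\le q\le6$,
\[
\|e^{\pm it|\nabla|}P_Nu\|_{L^6(I_T)}\lesssim T^{\frac16}N^{\frac2q-\frac13}\jb{NT}^{\frac13-\frac1q+\eta}\|u\|_q .
\]
For $NT\lesssim1$ this is Bernstein's inequality. Otherwise it follows from (W2) for $q=2$ and from (W3), rescaled, for $q=6$, and we interpolate. Multiplying by $N^ke^{-c'N^2T}$ and summing gives \eqref{a2}. The excluded pairs $(k,q)$ are those for which the sums diverge as $N\to0$.
\end{proof}

We choose
\[
\|g\|_Y=\sup_T\big(T^{\frac45}\|g\|_{L^\infty(I_T)}+T^{\frac7{15}}\|g\|_{L^3(I_T)}\big),
\]
so that $\|z\|_X$ is equivalent to $\sup_T\big(T^{2/5}\|z\|_{L^\infty(I_T)}+T^{7/30}\|z\|_{L^6(I_T)}\big)$. Let $\|g\|_Y\le1$. H\"older's inequality on each $I_T$ gives
\begin{equation}\label{L1L3}
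\int_0^t\|g(s)\|_3\,ds\lesssim\jb t^{1/5}.
\end{equation}

\emph{The $L^6$ bound.} We estimate $\nabla\cI g$ in $L^6(I_T)$, using \eqref{a2} with $(k,q)=(1,3)$. For $T\ge2$, Minkowski's inequality and \eqref{L1L3} bound the contribution of $s\le T/2$ by $CT^{-1/2+\eta}T^{1/5}=CT^{-3/10+\eta}$.

Split the rest of the integral according to $t-s\in I_\tau$, with $\tau\le2T$ dyadic. Then split the range of $s$ into intervals $J$ of length at most $\tau$. Each piece has $L^6$ norm
\[
\lesssim\tau^{-\frac12+\eta}\int_J\|g(s)\|_3\,ds\le\tau^{\frac16+\eta}\|g\|_{L^3(J)} .
\]
It is supported in $t\in J+I_\tau$, and for fixed $\tau$ these sets have bounded overlap. We sum over $J$ using $\ell^3\subset\ell^6$, and then over $\tau$. The result is $CT^{1/6+\eta}T^{-7/15}=CT^{-3/10+\eta}$. For small $\eta$, both contributions are $\lesssim T^{-7/30}$.

\emph{The uniform bounds.} These are clear for $t\le4$. For $t\ge4$, split the integral at $s=t/2$ and at $s=t-t^{2/5}$. Use \eqref{a1} with $q=3$ on the first two parts and with $q=\infty$ on the last. This gives
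\begin{align*}
\|\nabla\cI g(t)\|_\infty&\lesssim t^{-\frac34}t^{\frac15}+\Big(\int_{t^{2/5}}^\infty\tau^{-\frac98}d\tau\Big)^{\frac23}t^{-\frac7{15}}+t^{-\frac45}\int_0^{t^{2/5}}\tau^{-\frac14}d\tau\lesssim t^{-\frac12}.
\end{align*}
Splitting only at $s=t/2$ and using $q=3$, we get likewise
\[
\|\cI g(t)\|_\infty\lesssim t^{-\frac14}t^{\frac15}+\Big(\int_0^t\tau^{-\frac38}d\tau\Big)^{\frac23}t^{-\frac7{15}}\lesssim t^{-\frac1{20}} .
\]
This proves (ii).

\emph{The data.} Lemma~\ref{l:a} with $q=6$ gives
\[
\|\Sigma(t)h\|_\infty+\jb t^{\frac12}\|\nabla\Sigma(t)h\|_\infty+T^{\frac14-\eta}\|\nabla\Sigma(\cdot)h\|_{L^6(I_T)}\lesssim\|h\|_6 .
\]
Since $\frac14>\frac7{30}$, this handles $h$. For $(k,q)=(0,2)$ the exponents in \eqref{a1} and \eqref{a2} are $-\frac12<-\frac25$ and $-\frac14+\eta<-\frac7{30}$. These strict inequalities persist for some $q_0\in(2,6)$. Hence
\[
\|\Sigma(\cdot)\nabla\phi_0\|_X\lesssim\|\nabla\phi_0\|_{q_0}\lesssim E .
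\]
Real interpolation in \eqref{a1} gives $\|\Sigma(t)\nabla\phi_0\|_\infty\lesssim\jb t^{-1/2}\|\nabla\phi_0\|_{L^{2,\infty}}$. This proves \eqref{goal}.

We have also shown that the number $\epsilon$ of Proposition~\ref{p:transfer} is controlled by the norm $\|V_0\|_{L^6\cap L^\infty}+\|\nabla\phi_0\|_{L^{q_0}\cap L^\infty}$ of the original data. Only this norm needs to be small, which proves the last assertion of the theorem. \qed

\section{Instability}\label{s:instab}

\subsection{Focusing: proof of Theorem~\ref{th:sharp}(1)}

We launch a phase wave that focuses at the origin at time $T$. It is small in $L^6$, so the stability theory controls the nonlinear terms. Let $\mathbf e_1=(1,0)^{\sf T}$, let $\delta>0$ be small, and set
\[
g(x)=\delta\,T\int e^{i\xi\cdot x}\chi(\xi)\,e^{T\Lambda(\xi)^*}\mathbf e_1\,d\xi,\qquad V_0=\cQ g,\qquad\phi_0=0 .
\]
The function $g$ is real, since $\overline{\Lambda(\xi)}=\Lambda(-\xi)$. By \eqref{diff}, $\|g\|_2\lesssim\delta T^{1/2}$. Up to a constant, $g(-\cdot)/(\delta T)$ is a row of the kernel of $\chi(-i\nabla)\Sigma(T)$. So \eqref{a1} with $q=1$ gives $\|g\|_\infty\lesssim\delta T^{-1/4}$. As $\mu_0\lesssim\cM_0|g|$, we get
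\[
\|\mu_0\|_p\lesssim\|g\|_p\lesssim\delta\,T^{\frac3{2p}-\frac14},\qquad2\le p\le\infty .
\]
This tends to $0$ for $p>6$, and is $O(\delta)$ for $p=6$. By Subsection~\ref{ss:a}, Proposition~\ref{p:transfer} applies with $\epsilon\lesssim\delta$, uniformly in $T\ge1$. Thus $Z(T)=O(T^{-1/2})$ and, by \eqref{PQ} and \eqref{second},
\[
\phi(T)=u+O(\delta^2+e^{-T}),\qquad u(x)=\delta\,T\int e^{i\xi\cdot x}\chi^2e^{T\Lambda}e^{T\Lambda^*}\mathbf e_1\,d\xi .
\]

By \eqref{diag}, $e^{-T\Lambda(\xi)}$ is bounded for $|\xi|\le T^{-1/2}$. Hence, for large $T$,
\[
\mathbf e_1\cdot u(0)=\delta\,T\int\chi^2|e^{T\Lambda^*}\mathbf e_1|^2\,d\xi\ge c_1\delta .
\]
Moreover $\|u\|_\infty\lesssim\delta$ and $\|u\|_2\lesssim\delta\sqrt T$. So there are $R$, independent of $T$ and $\delta$, and a point $x_*$ with $|x_*|\le R\sqrt T$ and $|u(x_*)|\le c_1\delta/4$.

Fix $\delta$ small and take $T$ large. Then $a_0=\phi(T,0)$ and $a_1=\phi(T,x_*)$ satisfy $c_1\delta/2\le|a_0-a_1|\le C\delta$. Since $\partial_1U$ and $\partial_2U$ are independent, $\|U(\cdot+a_0)-U(\cdot+a_1)\|_\infty\gtrsim\delta$. Up to $O(T^{-1/2})$, $W(T)$ equals $U(\cdot+a_0)$ on a period cell at $0$, and $U(\cdot+a_1)$ on a period cell at $x_*$. The triangle inequality yields
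\begin{equation}\label{far}
\inf_a\|W(T)-U(\cdot+a)\|_{L^\infty(B(0,2R\sqrt T))}\gtrsim\delta ,
\end{equation}
which proves the first lower bound.

Suppose now that $\cD(W(T),\tilde\phi)\le\lambda T^{-1/2}$ for some $\tilde\phi$, with $\lambda\le1$. Then $(\Id-\tilde\phi)^{-1}-\Id$ has Lipschitz constant at most $2\lambda T^{-1/2}$. So $W(T)$ is within $O(\lambda)$ of a single translate of $U$ on $B(0,2R\sqrt T)$. By \eqref{far}, $\lambda\gtrsim\delta$. \qed

\subsection{Examples: proof of Theorem~\ref{th:sharp}(2)}

For $(u_1,u_2)\in\C^2\simeq\R^4$ and a large constant $\gamma$, consider
\begin{equation}\label{GL}
\partial_tu_j=\Delta u_j-c_j\partial_2u_j+u_j+\tfrac\gamma2(1-|u_j|^2)u_j+i\omega_ju_j,\qquad j=1,2,
\end{equation}
with one of the two choices
\begin{align}
c_1=c_2&=0,&\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix}&=\frac12M\begin{pmatrix}|u_1|^2-1\\|u_2|^2-1\end{pmatrix},\quad M=\begin{pmatrix}2&1\\1&1\end{pmatrix};\label{exa}\\
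c_1=1,\ c_2&=0,&\omega_1&=(1-|u_2|^2)^2,\quad\omega_2=0 .\label{exb}
\end{align}
In both cases $U=(e^{ix_1},e^{ix_2})$ is stationary, with $\Gamma=2\pi\Z^2$. In case \eqref{exb} we put $M=0$.

Write $u_j=e^{ix_j}(1+\rho_j+i\vartheta_j)$. The linearized system has constant coefficients. With $\Xi=\diag(\xi_1,\xi_2)$ and $c=\diag(c_1,c_2)$, it reads in Fourier variables
\begin{equation}\label{linGL}
\dot\rho=-(|\xi|^2+i\xi_2c+\gamma)\rho-2i\Xi\vartheta,\qquad
\dot\vartheta=-(|\xi|^2+i\xi_2c)\vartheta+(2i\Xi+M)\rho .
\end{equation}
The variable $\sigma=\vartheta+\gamma^{-1}M\rho$ satisfies, uniformly in $\gamma\ge1$,
\[
\dot\sigma=-(|\xi|^2+i\xi_2c+2i\gamma^{-1}M\Xi)\sigma+O(|\xi||\rho|).
\]
Let $\mathcal E=|\rho|^2+\sigma^*M^{-1}\sigma$ in case \eqref{exa}, and $\mathcal E=|\rho|^2+|\sigma|^2$ in case \eqref{exb}. For $\gamma$ large and all $\xi\in\R^2$,
\[
\dot{\mathcal E}\le-2|\xi|^2\mathcal E-2\gamma|\rho|^2+C|\xi||\rho|\,\mathcal E^{1/2}\le-|\xi|^2\mathcal E .
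\]
The operator $L_\xi$ is the direct sum of the systems \eqref{linGL} at the frequencies $\xi+\Z^2$. At frequency $0$ the system is $\dot\rho=-\gamma\rho$, $\dot\sigma=0$. Hence (D1)--(D2) hold, and
\[
\sA(\xi)=-\xi_2c-2\gamma^{-1}M\Xi .
\]
In case \eqref{exa}, the discriminant of $M\Xi$ is $4\xi_1^2+\xi_2^2$, so (Ca) holds. In case \eqref{exb}, $\sA=\diag(-\xi_2,0)$, so (Cb) holds. \qed

\subsection{Logarithmic drift: proof of Theorem~\ref{th:sharp}(3)}

We use \eqref{GL} with \eqref{exb}, and write $y=x_2$. The first phase will travel through longer and longer oscillations of the second one, and gain about $\varepsilon^2$ in each dyadic time interval. Let $\beta$ be smooth, with $\beta=0$ for $y\le0$ and $\beta(y)=\sin\sqrt y$ for $y\ge1$. Take
\[
u_1(0)=e^{ix_1},\qquad u_2(0)=e^{iy}(1+i\varepsilon\beta(y)).
\]

\emph{The second component.} It solves a closed equation in $(t,y)$. By the computation above, the wave $e^{iy}$ of that equation satisfies (D1)--(D2) with $d=m=1$. By Subsection~\ref{ss:b0}, Proposition~\ref{p:transfer} applies to it with $\epsilon\lesssim\varepsilon$. Write $w^\lin=e^{iy}(\rho+i\vartheta)$, and note that $\Re(e^{-iy}V^\lin)=\rho$. Then $\phi=O(\varepsilon)$, and \eqref{second}--\eqref{first} give
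\begin{equation}\label{amp}
|u_2(t,y-\phi(t,y))|^2-1=2\rho(t,y)+O(\varepsilon^2t^{-1/2}).
\end{equation}

By \eqref{linGL}, the critical eigenvalue is $\Lambda(\xi)=-\nu\xi^2+O(\xi^4)$, with $\nu=1-4/\gamma>0$. Its eigenvector is $(\rho,\vartheta)=(-2i\xi/\gamma+O(\xi^2),1)$. By \eqref{Se} and interior regularity, $S(t)w_0=O(\varepsilon e^{-ct})$. Up to this error, $\rho(t)$ is the image of $\varepsilon\beta$ under the multiplier $\chi(\xi)(-2i\xi/\gamma+O(\xi^2))e^{t\Lambda(\xi)}$.

Replace $\xi$ by $\xi/\sqrt t$ and multiply by $\sqrt t$. The resulting symbol converges to $-2i\gamma^{-1}\xi e^{-\nu\xi^2}$ in the Schwartz class, so its kernel converges in $L^1$. For $t/4\le y\le4t$ we also have
\[
\beta(y-\sqrt t\,z)=\sin\big(\sqrt y-z\sqrt{t/(4y)}\big)+o(1),
\]
locally uniformly in $z$. Therefore, uniformly in this range of $y$,
\[
\rho(t,y)=-\frac{\varepsilon}{\gamma\sqrt y}\,e^{-\frac{\nu t}{4y}}\cos\sqrt y+\varepsilon\,o(t^{-1/2}),\qquad t\to\infty .
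\]
Combining this with \eqref{amp}, for $\varepsilon$ small and $s$ large we get
\begin{equation}\label{force}
\omega_1(s,y)\gtrsim\frac{\varepsilon^2}s\qquad\text{whenever }\ \frac s2\le y\le2s\ \text{ and }\ |\cos\sqrt y|\ge\frac12 .
\end{equation}

\emph{The first component.} We have $u_1=e^{ix_1}z(t,y)$, where $z(0)=1$ and
\[
(\partial_t-\partial_y^2+\partial_y)z=\tfrac\gamma2(1-|z|^2)z+i\omega_1z .
\]
By the maximum principle $|z|\le1$, so $z$ is global. Assume that $\Re z\ge\frac12$ everywhere. Then $b=\Im z$ satisfies
\[
(\partial_t-\partial_y^2+\partial_y)b\ge\tfrac\gamma2(1-|z|^2)b+\tfrac12\omega_1,\qquad b(0)=0 .
\]
Since $\omega_1\ge0$, this gives $b\ge0$. The first term on the right may then be dropped. By Duhamel's formula, for large $t$,
\[
1\ge b(t,t)\ge\frac12\int_0^t\!\!\int_\R\frac{e^{-\frac{(y-s)^2}{4(t-s)}}}{\sqrt{4\pi(t-s)}}\,\omega_1(s,y)\,dy\,ds
\gtrsim\int_{t^{2/3}}^{t^{5/6}}\frac1{\sqrt t}\int_{|y-s|\le\sqrt t}\omega_1(s,y)\,dy\,ds .
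\]
For these $s$, the interval $|y-s|\le\sqrt t$ lies in $[s/2,2s]$ and contains many oscillations of $\cos\sqrt y$. So \eqref{force} holds on at least half of it. We obtain $1\gtrsim\varepsilon^2\log t$ for all large $t$, a contradiction.

Hence $|z(t,y)-1|>\frac12$ at some point $(t,y)$. On the other hand, the datum coincides with $U$ for $y\le0$. Gr\"onwall's lemma with the weight $e^{-y}$ then shows that $z(t,y')\to1$ as $y'\to-\infty$. Thus $z(t,\cdot)$ is at distance at least $\frac14$ from every constant. \qed

\appendix

\section{Spectral background}\label{s:spec}

We recall the standard consequences of (D1)--(D2). They are detailed in \cite[\S\S A.2--A.3]{MR}, by perturbation arguments that do not depend on $d$, $m$ or $D$.

For $\xi$ in a small ball there are smooth $n\times m$ matrices $\bq(\xi,x)$ and $\tilde\bq(\xi,x)$, periodic in $x$, and a smooth $m\times m$ matrix $\Lambda(\xi)$. Changing $\xi$ into $-\xi$ conjugates all three. The cell average of $\tilde\bq^*\bq$ is $I$, and
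\[
\bq(0,\cdot)=(\partial_1U,\dots,\partial_mU),\qquad L_\xi\bq=\bq\Lambda(\xi),\qquad\Lambda(0)=0 .
\]
The operator $\Pi_\xi$, which maps $w$ to $\bq$ times the cell average of $\tilde\bq^*w$, is a spectral projector of $L_\xi$. It satisfies $\|e^{tL_\xi}(1-\Pi_\xi)\|\lesssim e^{-ct}$. Estimate \eqref{diff} follows from (D1).

Replacing $(t,\xi)$ by $(t/\lambda,\lambda\xi)$ in \eqref{diff} and letting $\lambda\to0$ shows that $e^{it\sA(\xi)}$ is bounded. So $\sA(\xi)$ is diagonalizable over $\R$. Let $d=m=2$, and suppose that $\sA(\xi)$ has a double eigenvalue at some $\xi\ne0$. Then its trace-free part vanishes there, and is therefore a linear form times a fixed matrix. This is the alternative between (Ca) and (Cb).

Take smooth even real cut-offs $\chi$, $\chi_1$ supported in a sufficiently small ball, with $\chi=1$ near $0$ and $\chi_1=1$ near the support of $\chi$. Define $\cP$ and $\cQ$ by the kernels
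\[
\cP(x,y)=\int e^{i\xi\cdot(x-y)}\chi(\xi)\,\tilde\bq(\xi,y)^*\frac{d\xi}{(2\pi)^d},\qquad
\cQ(x,y)=\int e^{i\xi\cdot(x-y)}\chi_1(\xi)\,\bq(\xi,x)\frac{d\xi}{(2\pi)^d}.
\]
They are real, and almost local by integration by parts. The operator $\cQ\cP$ has Bloch symbol $\chi\Pi_\xi$, and the identities \eqref{PQ} follow from the properties above. By the decay of the kernels, all this extends to functions of polynomial growth.

\begin{proof}[Proof of \eqref{Se}]
The Bloch symbol of $S(t)$ is $e^{tL_\xi}(1-\chi\Pi_\xi)$. It decays exponentially, uniformly in $\xi$: use the bound above where $\chi=1$, and (D1) elsewhere. So $\|S(t)\|_{L^2\to L^2}\lesssim e^{-c_0t}$.

The energy estimate with weight $e^{|\cdot-y|}$ shows that $e^{tL}$ maps $L^2(B(y,1))$ to $L^2(B(x,1))$ with norm $\lesssim e^{C_0t-|x-y|}$. The corresponding norm of $S(t)$ is then at most $C_{j'}e^{C_0t}\jb{x-y}^{-j'}$ for every $j'$, with $C_0$ independent of $j'$. Take a geometric mean of the two bounds, with a small weight on the second, and then choose $j'$ large.
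\end{proof}

\section{The initial layer}

\begin{lemma}\label{l:layer}
Let $\varepsilon=\|V_0\|_\infty+\|\nabla\phi_0\|_\infty$ be small. Let $\phi_1$ be the convolution of $\phi_0$ with a smooth probability density supported in $B(0,1)$, and put $\phi(t)=(1-t)\phi_0+t\phi_1$. Then $W$ exists on $[0,1]$, and $\cD(W(t),\phi(t))\lesssim\varepsilon$ there. Moreover $V_1=W(1,\cdot-\phi_1)-U$ satisfies
\[
\|V_1\|_{C^3(B(x,1))}+\|\nabla\phi_1\|_{C^2(B(x,1))}\lesssim\cM_0(|V_0|+|\nabla\phi_0|)(x).
\]
\end{lemma}

\begin{proof}
Put $r(x)=\int_{B(x,2)}|\nabla\phi_0|$. We have $|\phi_1-\phi_0|\lesssim\varepsilon$ and, for $k\ge1$,
\[
|\nabla^k\phi_1(x)|+\int_{B(x,1)}|\phi_1-\phi_0|\lesssim r(x).
\]
Let $W_*=U\circ(\Id-\phi_1)^{-1}$, and let $\mathcal R$ be the right-hand side of \eqref{rd} evaluated at $W_*$. Since $U$ is stationary, $\mathcal R$ and its derivatives are $O(r(x))$ at the point $x-\phi_1(x)$. The difference $v=W-W_*$ satisfies
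\[
|v(0,x-\phi_0(x))|\lesssim|V_0(x)|+|\phi_1(x)-\phi_0(x)|
\]
and solves
\[
\partial_tv=D\Delta v+\sum_j\partial_j(b_jv)+b_0v+\mathcal R .
\]
The coefficients $b_j$ are smooth functions of $(W,W_*)$.

Duhamel's formula for $e^{tD\Delta}$ and Gr\"onwall's lemma show that $v$ exists and is $O(\varepsilon)$ on $[0,1]$. This gives the bound on $\cD$. The same argument gives, for every $y_0$,
\[
\sup_{t\le1}\int e^{-|y-y_0|}|v(t,y)|\,dy\lesssim\int e^{-|y-y_0|}\big(|v(0,y)|+|\mathcal R(y)|\big)\,dy .
\]
For $t\ge\frac12$, all derivatives of $W$, hence of the $b_j$, are bounded. Interior estimates then bound $\|v(1)\|_{C^3(B(y_0,2))}$ by this weighted norm plus $\|\mathcal R\|_{C^3(B(y_0,3))}$.

It remains to take $y_0=x-\phi_1(x)$ and to change variables. This is harmless, since $\Id-\phi_0$ and $\Id-\phi_1$ are uniformly bi-Lipschitz and differ by $O(\varepsilon)$.
\end{proof}

\end{document}
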